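\documentclass{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\fs}{\mathfrak s}
\newcommand{\tS}{\widetilde S}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Mod}{Mod}

\title{Combing surface braids with linear length}
\author{Claude}
\date{Autonomous unpublished manuscript}

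\begin{document}

\maketitle

\begin{abstract}
Artin's combing gives a normal form for braids on a surface, but the length of this normal form can be exponential. We prove that braids can be combed with linear length, in a way which is stable under multiplication on either side. More precisely, if $S$ is a compact connected surface which has boundary or has negative Euler characteristic, then the braid group $B_n(S)$ admits an equivariant synchronous bicombing of linear length, for every $n$. The surface need not be orientable.

It follows that centralizers in these groups are finitely presented and undistorted, that the simultaneous conjugacy problem is solvable, that all asymptotic cones are contractible, and that the Dehn function is at most quadratic.
\end{abstract}

\section{Introduction}

The braid group $B_n(S)$ of a compact connected surface $S$ records the motions of $n$ distinct unordered points of $S$, up to homotopy. The motions which bring each point back to its own starting place form the pure braid group $P_n(S)$. The classical braid groups are obtained when $S$ is a disc.

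The oldest normal form for pure braids is Artin's {\it combing}~\cite{Artin}, in which the points move one after another. It extends to other surfaces, but it is very long. Gonz\'alez-Meneses and Silvero~\cite{GS} exhibit braids with $4m+1$ letters whose combed form has length exponential in $m$. They also show that, when $S$ has boundary, the combed form can nevertheless be computed in polynomial time as a compressed word, and they explain why their method stops at closed surfaces.

Compression makes a normal form cheap to store, but it does not make it short. To control the geometry of the group, one needs normal forms which are short and which change little when the braid is multiplied by a generator. This is the meaning that the word {\it combing} has acquired in geometric group theory.

\begin{definition}\label{D:bicombing}
Let $G$ be a finitely generated group with a word metric $d$. A {\bf bicombing of linear length} is a family of maps $p_{a,b}:\mathbb N\to G$, for $a,b\in G$, such that for some constant $C$:
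\begin{enumerate}[(1)]
\item $p_{a,b}(0)=a$, and $p_{a,b}(t)=b$ for $t\geq C(d(a,b)+1)$;
\item $p_{ga,gb}(t)=g\,p_{a,b}(t)$ for all $g\in G$;
\item $d\big(p_{a,b}(t),p_{a',b'}(t')\big)\leq C\big(d(a,a')+d(b,b')+|t-t'|\big)$.
\end{enumerate}
\end{definition}

For the disc, such a bicombing is given by Garside's normal form, by work of Thurston~\cite{ECHLPT} and Charney~\cite{Charney}. Mapping class groups were combed by Mosher~\cite{Mosher}, and they have bicombings by theorems of Durham, Minsky and Sisto~\cite{DMS} and of Haettel, Hoda and Petyt~\cite{HHP}; see also~\cite{Durham}. If $\chi(S)<0$, the group $B_n(S)$ is a subgroup of a mapping class group, so Mosher's theorem solves its word problem in quadratic time for fixed $S$ and $n$. But this subgroup is in general exponentially distorted~\cite{BFP}, and the combings of the larger group do not restrict to it. Decompositions as semi-direct products give asynchronous combings~\cite{Bridson}, with no linear bound on the length. For surfaces of genus at least $2$ and $n\geq 2$, we have found in the literature neither a synchronous combing of $B_n(S)$ nor a polynomial bound on its Dehn function.

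In this paper we prove that {\it $B_n(S)$ has a bicombing of linear length, for every $n$, whenever $S$ is closed with $\chi(S)<0$} (Theorem~\ref{T:closed}) {\it or $S$ has boundary} (Theorem~\ref{T:boundary}). This covers all compact connected surfaces except the sphere, the projective plane, the torus and the Klein bottle. Consequences for centralizers, conjugacy, asymptotic cones and the Dehn function are collected in Corollary~\ref{C:consequences}. We do not prove that the paths are quasi-geodesics, nor that they form a regular language. Hence we claim neither semihyperbolicity in the strict sense of Alonso and Bridson~\cite{AB} nor automaticity.

A braid can be long for two reasons: its points travel along the surface, and groups of points twist inside discs. These two processes obstruct each other. Points must come together before they can twist cheaply, and they must stay together until the twisting is over. Moreover, independent groups of points cannot simply take turns, since a small change in the braid could exchange the order of two long twists. We therefore give each disc a timetable of its own, which adds the travelling time to the length of a chain of twists that must come first. We then move a system of lines in the universal cover of $S$ according to these timetables, and we recover a braid from the lines and from the progress of the twists.

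Several ingredients come from earlier work. Twisting is measured by the subsurface projections of Masur and Minsky~\cite{MM}, and our order on twists is a variant of their time order. Maximizing over chains of thick walls, so that errors do not accumulate, is in the spirit of~\cite{HHP,PSZ}. The cut-and-paste operation on lines is related to the projections in the Kakimizu complex studied by Przytycki and Schultens~\cite{PS}. That travelling should be measured by displacement in the universal cover is suggested by Militon's work on fragmentation~\cite{Militon}.

The paper is arranged as follows. Section~\ref{S:braids} describes braids by triangulations and recalls subsurface projections. The timetable is defined in Section~\ref{S:timetable} and the moving lines in Section~\ref{S:lines}. In Section~\ref{S:rounding} we turn these data into braids. Closed surfaces are combed in Section~\ref{S:closed}, and in Section~\ref{S:boundary} we deduce the case with boundary and give the applications.

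\section{Braids on surfaces}\label{S:braids}

Until the end of Section~\ref{S:closed}, $S$ is a closed connected surface with $\chi(S)<0$, orientable or not. Write $S=\Gamma\backslash\HH$, where $\HH$ is the hyperbolic plane. Let $\cP\subset S$ be a set of $n$ points. The points of its preimage $\widetilde\cP$ in the universal cover $\tS=\HH$ are called {\it punctures}. By the Birman exact sequence (see~\cite{Birman} and~\cite[Section 2.4]{GJP}), $G=B_n(S)$ consists of the mapping classes of $(S,\cP)$ which become trivial when $\cP$ is forgotten. Equivalently, $G$ is the group of homeomorphisms of $(\tS,\widetilde\cP)$ commuting with $\Gamma$, up to isotopy through such maps. We fix a word metric $d$ on $G$, and we call $a$ and $a'$ {\it adjacent} if $d(a,a')\leq 1$.

We use two metrics on the plane. The metric $\dist$ of $\HH$ is used for distances, balls, half-planes and convex hulls. On the other hand, we lift to $\Sigma=\tS\setminus\widetilde\cP$ an {\it auxiliary} complete hyperbolic metric of finite area on $S\setminus\cP$. Its only purpose is to put isotopy classes in minimal position. A {\it curve} is a simple closed geodesic of $\Sigma$, and an {\it arc} is a simple geodesic of $\Sigma$ between punctures, together with its endpoints. Unless otherwise stated, constants and bounds depend only on $S$, $n$ and the choices made in this section.

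\subsection{Edges and lines}

Fix an ideal triangulation of $S\setminus\cP$ in which no edge is a null-homotopic loop of $S$, and lift it to $\tS$. Give each lifted edge $e$ a {\it position} $x(e)\in\HH$, in a $\Gamma$-equivariant way. The {\it edges of a braid} $a\in G$ are the arcs isotopic to the images $a(e)$, and their positions are $x_a(a(e))=x(e)$. They cut the plane into the (closed) {\it triangles of $a$}. Notice that the left action of $G$ moves edges but does not change their positions. For an edge $e$ of $a$, let $c(e)$ be the curve isotopic to the boundary of a regular neighborhood of $e$. It bounds a closed disc $D(e)$ which contains $e$ in its interior.

Up to the action of $G$ there are finitely many adjacent pairs. So there is an integer $C_0$ such that, for adjacent $a,a'$ and every edge $e$ of $a$:
\begin{enumerate}
\item[(E1)] If a triangle of $a'$ meets $D(e)$, or meets a triangle of $a$ having $e$ as a side, then the positions of its sides are within $C_0$ of $x_a(e)$.
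\end{enumerate}
Following a point of the plane along a geodesic of $G$, we deduce:
\begin{enumerate}
\item[(E2)] If an edge of $a$ meets an edge of $b$, their positions are within $C_0(d(a,b)+1)$ of each other.
\end{enumerate}

Fix a finite filling family of closed geodesics of $S$; we may assume that it misses $\cP$. Let $\cH$ be the set of open half-planes bounded by their lifts, and let $H^*$ be the half-plane opposite to $H$. The stabilizer $\Gamma_H$ of $H\in\cH$ is infinite cyclic. For $b\in G$, straighten the $\Gamma_H$-invariant line $b(\partial H)$ to a geodesic of $\Sigma$, and let $B_H$ be the closed side of this geodesic corresponding to $b(H)$. We write $B'_H$ when $b$ is replaced by $b'$. After enlarging $C_0$:
\begin{enumerate}
\item[(E3)] If a triangle of $b$ meets $B_H$, the positions of its sides are within $C_0$ of $H$.
\end{enumerate}
Indeed, the statement is invariant under $G$, and for $b=1$ it follows from cocompactness.

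\begin{lemma}\label{L:separation}
Let $\rho>0$. If $\dist(y,y')$ is large enough in terms of $\rho$, there are $H_1\subset H_2$ in $\cH$ with $y\in H_1$ and $y'\in H_2^*$, such that $y$, $\partial H_1$, $\partial H_2$, $y'$ are pairwise more than $\rho$ apart. Also, the half-planes of $\cH$ give arbitrarily small neighborhoods of every point of the circle at infinity.
\end{lemma}

\begin{proof}
As the family fills, by compactness there are $\ell,\theta>0$ such that every segment of length $\ell$ crosses some $\partial H$ at an angle of at least $\theta$. Two lines which cross a geodesic at such angles, at distant points, are far apart. Apply this along the segment $[y,y']$, or along a ray.
\end{proof}

\subsection{Domains and projections}

A {\it domain} $W$ is either a curve, regarded as an annulus, or a compact connected subsurface of $\tS$ bounded by curves which is not a pair of pants (punctures count as holes). The outer boundary curve of $W$ is denoted by $c(W)$, and it bounds a closed disc $D(W)\supset W$. For an annulus, $\partial W=c(W)$ is the core. A geodesic of $\Sigma$ {\it cuts} $W$ if it meets the interior of $W$ or, when $W$ is an annulus, if it crosses the core.

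If $\partial V$ cuts $W$, then either $V\subset W$ ($V$ is {\it nested} in $W$), or $\partial W$ also cuts $V$ (they are {\it transverse}). Two domains are {\it disjoint} if they are different and neither is cut by the boundary of the other. In particular, a non-annular domain is disjoint from the annuli along its boundary. The following observations will be used throughout.
\begin{enumerate}
\item[(D1)] An edge $e$ cuts $W$ if and only if $c(e)$ does.
\item[(D2)] A triangle which meets the interior (or the core) of $W$ has a side which cuts $W$. So if an edge $e$ of $a$ cuts $W$ and $a'$ is adjacent to $a$, then $W$ is cut by an edge of $a'$ with position within $C_0$ of $x_a(e)$.
\item[(D3)] If $V$ and $W$ are not disjoint, then $c(V)$ cuts $W$ or $D(W)\subset D(V)$.
\end{enumerate}

Let $\cC(W)$ be the arc and curve graph of $W$, or the usual annular graph if $W$ is an annulus. A simple geodesic $\alpha$ which cuts $W$ has a projection $\pi_W(\alpha)\subset\cC(W)$~\cite{MM}. The projection of a braid is the union of the projections of its edges. We write $d_W(\alpha,\beta)$ for the diameter of $\pi_W(\alpha)\cup\pi_W(\beta)$. It is at most $1$ if $\alpha$ and $\beta$ do not cross.

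\begin{theorem}\label{T:projections}
There is an integer $M$ with the following properties.
\begin{enumerate}
\item[\rm(P1)] Every $\cC(W)$ is $M$-hyperbolic. If $a,a'$ are adjacent, $d_W(a,a')\leq M$. If $\partial B_H$ cuts $W$, $d_W(b,\partial B_H)\leq M$.
\item[\rm(P2)] If $V,W$ are transverse, $\alpha$ cuts $W$ and $d_W(\alpha,\partial V)>M$, then $\alpha$ cuts $V$ and $d_V(\alpha,\partial W)\leq M$.
\item[\rm(P3)] Suppose that $\partial V$, $\alpha$ and $\beta$ cut $W$, and that a geodesic of $\cC(W)$ from $\pi_W(\alpha)$ to $\pi_W(\beta)$ stays at distance greater than $M$ from $\pi_W(\partial V)$. Then $\alpha$ and $\beta$ cut $V$, and $d_V(\alpha,\beta)\leq M$. If $V$ is nested in $W$, this also applies to vertices $\alpha,\beta$ of $\cC(W)$.
\item[\rm(P4)] Two ideal triangulations of an orientable surface of finite type have projections more than $M$ apart in only finitely many subsurfaces.
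\end{enumerate}
\end{theorem}

These are standard facts, with constants that do not depend on the topology of the domains. Uniform hyperbolicity is proved in~\cite{HPW}, and the rest of (P1) holds because the relevant intersection numbers are bounded. Property (P2) is Behrstock's inequality~\cite{Behrstock}, with the uniform constants of Leininger given in~\cite{Mangahas}. Property (P3) follows from Behrstock's inequality in the transverse case, and it is the bounded geodesic image theorem~\cite{MM,Webb} in the nested case. For (P4) see~\cite[Section 5]{BBF}. The infinite type of $\Sigma$ is harmless, since any two domains lie in a larger one.

We write $O(M)$ for a quantity bounded by a universal multiple of $M$. We fix an integer $A$ which is a sufficiently large multiple of $M$, and we put $\kappa=10A$.

\begin{definition}\label{D:consistent}
A family of vertices $z_W\in\cC(W)$ is {\bf consistent} if, whenever $\partial V$ cuts $W$ and $d_W(z_W,\partial V)>\kappa$, one has $d_V(z_V,\partial W)\leq\kappa$ in the transverse case, and $d_V(z_V,z_W)\leq\kappa$ in the nested case.
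\end{definition}

The projections of a triangulation are consistent, by (P2) and (P3). We need two more known results.
\begin{enumerate}
\item[(P5)] A consistent family, indexed by the essential subsurfaces of a punctured disc $\Delta$, is within bounded distance of the projections of a marking of $\Delta$. The bound depends on the number of punctures~\cite[Theorem 4.3]{BKMM}.
\item[(P6)] Given a braid $a$, a domain $F$ and a number $k$, only finitely many curves $c\subset F$ satisfy $d_W(a,c)\leq k$ for all the domains $W$ that they cut. This follows from the distance formula~\cite[Theorem 6.12]{MM}, as the marking graph of $F$ is locally finite.
\end{enumerate}

\section{A timetable for the twists}\label{S:timetable}

In this section we decide, for braids $a,b$ and a time $t$, how far the path from $a$ to $b$ should have advanced in each graph $\cC(W)$.

\begin{example}
Join two base points by an embedded geodesic segment of $S$ of length $L$, and let $b$ be the $N$-th power of the twist along the curve surrounding it. Performing the $N$ twists one by one takes about $NL$ steps. It is better to slide both points to the middle of the segment, twist them there, and slide them back. This takes about $L+N$ steps. The twisting cannot start before time $L/2$, and it delays by about $N$ everything which depends on it.
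\end{example}

\subsection{Walls}

A {\it wall} $w$ on a domain $W$ is a pair of disjoint sets $w^-,w^+$ of curves and arcs which cut $W$. Given walls $v$ on $V$ and $w$ on $W$, we write $v\prec w$ if every curve or arc which cuts $V$ or $W$ belongs to $v^+\cup w^-$. In this case $v^-\subset w^-$ and $w^+\subset v^+$. The relation is transitive. Indeed, if $u\prec v\prec w$ and $\alpha\notin u^+$ cuts the domain of $u$, then $\alpha\in v^-\subset w^-$, and the other half of the condition is symmetric.

For $p,q\in G$ and $\alpha$ cutting $W$, define the {\it height}
$$
h^W_{p,q}(\alpha)=\tfrac12\big(d_W(p,\alpha)+d_W(p,q)-d_W(\alpha,q)\big)\in[0,d_W(p,q)].
$$
Up to $O(M)$, this is the parameter of the point closest to $\pi_W(\alpha)$ on a geodesic $[p,q]_W$ from $\pi_W(p)$ to $\pi_W(q)$. We use two kinds of walls.

\begin{definition}
A {\bf barrier} is a wall of the form $w^-=\{h^W_{p,q}<s\}$, $w^+=\{h^W_{p,q}\geq s+10A\}$, for arbitrary $W$, $p$, $q$ and $s$. A {\bf gate} of the pair $(a,b)$ is a wall $\sigma=(W,s)$ of the form $\sigma^-=\{h^W_{a,b}<s\}$, $\sigma^+=\{h^W_{a,b}\geq s\}$, where $s$ is an integer with $A\leq s\leq d_W(a,b)-A$.
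\end{definition}

The edges of $a$ which cut $W$ lie in $\sigma^-$, and those of $b$ lie in $\sigma^+$. It is important that the set of barriers does not depend on $(a,b)$. Two pairs $(a,b)$ and $(a',b')$ are {\it adjacent} if $d(a,a')\leq 1$ and $d(b,b')\leq 1$. Their height functions then differ by at most $2M$.

\begin{lemma}\label{L:order}
Let $(a,b)$ and $(a',b')$ be adjacent, and let $\sigma$ be a gate of $(a',b')$ on $V$.
\begin{enumerate}[\rm(1)]
\item If $\partial V$ cuts $W$, then $\pi_W(\partial V)$ is within $O(M)$ of $[a,b]_W$. Put $y=h^W_{a,b}(\partial V)$, and let $\tau=(W,s)$ be a gate of $(a,b)$. Then $\sigma\prec\tau$ if $s\geq y+A/2$, and $\tau\prec\sigma$ if $s\leq y-A/2$. If $V,W$ are transverse, one of these two inequalities holds.
\item If $\sigma\prec\tau$ for a gate $\tau$ of $(a,b)$ on $W$, then $V$ and $W$ are not disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
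(1) We have $d_V(a,b)\geq 2A-2M$, so the first claim follows from (P3). In the transverse case, (P2) shows that $\pi_W(\partial V)$ is within $O(M)$ of $\pi_W(a)$ or of $\pi_W(b)$, which gives the last claim.

Suppose that $s\geq y+A/2$; the other case is symmetric. Let $\beta$ be an edge of $b$ cutting $W$. If $\alpha\in\tau^+$, a geodesic from $\pi_W(\alpha)$ to $\pi_W(\beta)$ stays at height at least $s-O(M)$, hence far from $\pi_W(\partial V)$. By (P3), $\alpha$ cuts $V$ and $d_V(\alpha,\beta)\leq M$, so $\alpha\in\sigma^+$. If $\alpha$ cuts $V$ but not $W$, then $V,W$ are transverse and $\alpha$ does not cross $\partial W$. Since $d_V(\beta,\partial W)\leq M$ by (P2), again $\alpha\in\sigma^+$. Thus $\sigma\prec\tau$.

(2) An edge $e$ of $a'$ cutting $V$ lies in $\sigma^-\subset\tau^-$, so it cuts $W$. Some homeomorphism $\varphi$ supported in $W$ takes $\pi_W(e)$ to within $O(M)$ of $\pi_W(b)$. For an annulus this is a power of the twist. Otherwise, the arcs joining two fixed holes of $W$ form a single orbit, and every vertex is at a universally bounded distance from this orbit. If $V$ and $W$ were disjoint then, after correcting $\varphi$ by a boundary twist if necessary, we would have $d_V(e,\varphi(e))=O(M)$. Then $\varphi(e)$ would be neither in $\sigma^+$ nor in $\tau^-$.
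\end{proof}

The next argument is due to Rafi and Schleimer~\cite{RS} in the setting of finite covers.

\begin{lemma}\label{L:finite}
The domains with $d_W(a,b)\geq 2A$ fall into finitely many $\Gamma$-orbits. The same holds for any two ideal triangulations of $\Sigma$ which are invariant under a finite index subgroup of $\Gamma$.
\end{lemma}

\begin{proof}
Let $\sigma=(W,A)$ and $1\neq g\in\Gamma$. If $W$ and $gW$ are not disjoint, they are transverse, as they are different and homeomorphic. By Lemma~\ref{L:order}(1), replacing $g$ by $g^{-1}$ if necessary, $\sigma\prec g\sigma$. Then $\sigma\prec g^k\sigma$ for all $k\geq1$, which contradicts Lemma~\ref{L:order}(2) because $W$ is compact. So $W$ is disjoint from its translates, and it is the lift of a subsurface of the quotient. Now apply (P4), in the orientation cover if necessary. We have only used that $a$ and $b$ are invariant triangulations.
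\end{proof}

\begin{lemma}\label{L:barrier}
Let $w$ be a barrier on $W$.
\begin{enumerate}[\rm(1)]
\item Suppose that $w^-$ contains an edge of $a$ and $w^+$ contains an edge of $b$. Then there are gates $(W,s)$ and $(W,s+A)$ of $(a,b)$ which {\rm refine} $w$: their negative sides contain $w^-$ and their positive sides contain $w^+$. Every relation $u\prec w$ or $w\prec u$ remains true if $w$ is replaced by one of these gates.
\item If $w\prec u$, an edge $e$ of $a$ lies in $w^-$, and $a'$ is adjacent to $a$, then $u^-$ contains an edge of $a'$ with position within $C_0$ of $x_a(e)$. The same holds for $u\prec w$ and the positive sides.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $w$ be defined by $p,q$, and take $\alpha\in w^-$, $\beta\in w^+$. Approximate the projections of $p,q,a,b,\alpha,\beta$ by a tree. A segment of length $10A-O(M)$ of this tree separates $a,\alpha$ from $b,\beta$. Hence $h^W_{a,b}(\beta)-h^W_{a,b}(\alpha)\geq 9A$, and we take an integer $s$ which exceeds the supremum of $h^W_{a,b}$ on $w^-$ by about $2A$. The last claim is immediate from the definition of $\prec$.

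(2) Take an edge $e'$ of $a'$ given by (D2). As $d_W(e,e')\leq M$, we have $e'\notin w^+$, so $e'\in u^-$.
\end{proof}

\subsection{Routes}

\begin{definition}
A {\bf route} of length $m\geq0$ from $a$ to a wall $u$ is a tuple $(e;w_1,\ldots,w_m)$, where $w_1\prec\cdots\prec w_m\prec u$, the $w_i$ are barriers, and $e$ is an edge of $a$ lying in $w_1^-$ (in $u^-$ if $m=0$). Its {\bf ball} at time $t$ is the closed ball of $\HH$ with center $x_a(e)$ and radius $t-m$. It is empty if $t<m$.

Let $\sigma$ be a gate of $(a,b)$ on $W$, and let $K(\sigma)$ be the convex hull of the positions of the edges of $b$ which cut $W$. We say that $\sigma$ is {\bf open} at time $t$ if $K(\sigma)$ and the balls of all routes from $a$ to $\sigma$ have a common point.
\end{definition}

One should think that a piece of $e$ travels at unit speed and loses one unit of time at each barrier. A gate opens when all the pieces that it needs can meet at a place lying between their destinations.

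An open gate stays open. If $\sigma\prec\tau$ are gates of $(a,b)$, every route to $\sigma$ is a route to $\tau$, and $K(\tau)\subset K(\sigma)$. By Lemma~\ref{L:barrier}(2), a route of length $m\geq1$ from $a$ can be {\it transferred} to an adjacent braid $a'$: one deletes its first barrier, and the center of its ball moves by at most $C_0$.

\begin{lemma}\label{L:open}
Let $\tau$ be a gate of $(a,b)$ which is open at time $t$, and let $\sigma\prec w_1\prec\cdots\prec w_k\prec\tau$, where the $w_i$ are barriers and $k\geq 0$.
\begin{enumerate}[\rm(1)]
\item If $\sigma$ is a gate of $(a,b)$, it is open at time $t-k$.
\item If $\sigma$ is a gate of an adjacent pair $(a',b')$ and $k\geq k_0:=2C_0+2$, it is open at time $t-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y\in K(\tau)$ lie in the balls of all routes to $\tau$. A route of length $m$ to $\sigma$ extends to a route of length $m+k$ to $\tau$, and this gives (1). In case (2), we transfer the extended route from $a'$ to $a$. We find that the original center is within $t-m-k+1+C_0$ of $y$. The edges of $b$ which define $K(\tau)$ lie in $w_k^+$, so Lemma~\ref{L:barrier}(2) shows that $K(\tau)$ is contained in the $C_0$-neighborhood of $K(\sigma)$, a convex set. Choose $y'\in K(\sigma)$ within $C_0$ of $y$. It is within $t-1-m$ of the center of every route of length $m$ to $\sigma$.
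\end{proof}

A {\it state} is a triple $\fs=(a,b,t)$ with $t\in\mathbb N$. It is {\it adjacent} to $\fs'=(a',b',t')$ if the pairs are adjacent and $|t-t'|\leq1$. In particular, a state is adjacent to itself. Let $s_W$ be the largest $s$ such that $(W,s)$ is a gate which is open at time $t$, or $s_W=0$ if there is none. Let $z_W=z_W(\fs)$ be the vertex at distance $s_W$ from the beginning of $[a,b]_W$. We choose these geodesics $\Gamma$-equivariantly; other choices move $z_W$ by $O(M)$. Finally, put
$$
T(a,b)=(C_0+1)(d(a,b)+1).
$$

\begin{proposition}\label{P:timetable}
\begin{enumerate}[\rm(1)]
\item For adjacent states, $d_W(z_W(\fs),z_W(\fs'))$ is bounded.
\item The family $(z_W)$ is consistent.
\item If $t=0$, then $d_W(z_W,a)$ is bounded.
\item If $t\geq T(a,b)$, the ball of every route to a gate $\sigma$ contains $K(\sigma)$, and $d_W(z_W,b)$ is bounded.
\end{enumerate}
\end{proposition}

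\begin{proof}
(1) Put $s=s_W-10Ak_0-2M$. If $s\geq A$, then $(W,s)$ is a gate of $(a',b')$, and there are $k_0$ consecutive barriers on $W$ between this gate and the open gate $(W,s_W)$ of $(a,b)$. By Lemma~\ref{L:open}(2), it is open at time $t'$. So $s'_W\geq s_W-10Ak_0-2M-A$ in any case. The situation is symmetric, and the two geodesics fellow travel.

(2) Suppose that $\partial V$ cuts $W$ and $d_W(z_W,\partial V)>10A$. One of the two segments into which $z_W$ divides $[a,b]_W$ stays at distance at least $4A$ from $\pi_W(\partial V)$. Let $q\in\{a,b\}$ be the corresponding end. By (P2) or (P3), $\pi_V(q)$ is within $O(M)$ of $\pi_V(\partial W)$ or of $\pi_V(z_W)$, respectively. So it is enough to show that $d_V(z_V,q)\leq 3A$. This is clear if $V$ has no gates. Otherwise, Lemma~\ref{L:order}(1) applies. If $q=b$, then $y\leq s_W-9A$, so all gates on $V$ precede the open gate $(W,s_W)$, and they are open. If $q=a$, then $y\geq s_W+9A$, so all gates on $V$ come after $(W,s_W+A)$, which is not open. Hence $s_V=0$.

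(3) If $s\geq 10A+2$, there is a route of length $1$ to $(W,s)$, and its ball at time $0$ is empty.

(4) A route to $\sigma$ has length at most $d(a,b)$, since otherwise we could transfer it step by step to $b$ and find an edge of $b$ in $\sigma^-$. Its edge crosses every edge of $b$ which cuts the domain of $\sigma$, because their projections are far apart. The first claim now follows from (E2). It implies that all gates are open.
\end{proof}

\section{Moving the lines}\label{S:lines}

For each state and each $H\in\cH$, we now define a line which will play the role of $\partial B_H$ for the intermediate braid. We start from the final line $\partial B_H$, and we correct it around the edges and domains which have not had time to cross it.

Put $C_1=C_0+2$. A ball is {\it deep} in $H$ if it is nonempty and its closed $C_1$-neighborhood is contained in $H$.

\begin{definition}
Let $\fs=(a,b,t)$. An edge $e$ of $a$ is {\bf held in $H$} by $\fs$ if the ball with center $x_a(e)$ and radius $t$ is deep in $H$. A domain $W$ is {\bf held in $H$} by $\fs$ if it has gates $\sigma=(W,s)$ and $\bar\sigma=(W,s+A)$ such that, at time $t$, the gate $\bar\sigma$ is open and the ball of some route to $\sigma$ is deep in $H$.
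\end{definition}

\begin{lemma}\label{L:exclusion}
Let $\fs,\fs'$ be adjacent, and let $H,J\in\cH$ be disjoint. Suppose that $X$ is held in $H$ by $\fs$, and $X'$ is held in $J$ by $\fs'$. If $X'$ is a domain, then $c(X)$ does not cut it, and if both are domains, they are disjoint. In all cases $c(X)$ and $c(X')$ do not cross. They can only coincide if $X,X'$ are domains and exactly one of them is an annulus.
\end{lemma}

\begin{proof}
Two such edges do not meet, by (E1). Suppose that $X'=W$ is a domain, with gates $\tau,\bar\tau$ as in the definition. Since $\bar\tau$ is open and some route to it has its ball in $J$, no route from $a'$ to $\bar\tau$ has its ball in $H$.

Let $X$ be an edge. If $X$ cuts $W$, or if $c(X)=c(W)$, then $W$ is cut by an edge of $a'$ with position within $C_0$ of $x_a(X)$. (In the second case, take an edge leaving an endpoint of $X$.) This edge is a route of length $0$ with its ball in $H$, a contradiction.

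Let $X$ be a domain with gates $\sigma,\bar\sigma$, and suppose that it is not disjoint from $W$. Then $\sigma\prec\bar\tau$ or $\tau\prec\bar\sigma$. If $X=W$ this follows by comparing heights, and otherwise it follows from Lemma~\ref{L:order}(1). By symmetry, assume $\sigma\prec\bar\tau$. Take a route to $\sigma$ whose ball is deep in $H$, and transfer it to $a'$, using (D2) if its length is $0$. Its center moves by at most $C_0$ and its radius grows by at most $2$. We get a route to $\bar\tau$ with its ball in $H$, again a contradiction. The remaining claims follow.
\end{proof}

Fix $\fs$ and $H$. The disc $D(X)$ is called {\it positive} if $X$ is held in $H$, and {\it negative} if $X$ is held in $H^*$. If a disc receives both signs, we keep the one given by the annulus along its boundary. These {\it signed discs} form a locally finite family, by Lemma~\ref{L:finite}. Among those which are maximal for inclusion, let $E^+$ be the union of the positive ones and $E^-$ the union of the negative ones. By Lemma~\ref{L:exclusion}, $E^+\cap E^-=\emptyset$. Define
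$$
Z=(B_H\setminus\Int E^-)\cup E^+.
$$
Near each point of its frontier, either $Z$ or its complement is an intersection of half-planes of the auxiliary metric. So $\partial Z$ is a $1$-manifold. It misses the interior of every signed disc, and it does not change if $H$ is replaced by $H^*$.

The sets $B_H$ and $E^+$ lie in a finite neighborhood of $H$, while $B_{H^*}$ and $E^-$ lie in a finite neighborhood of $H^*$. (The size of these neighborhoods depends on $\fs$.) Hence $\partial Z$ projects to a compact $1$-manifold in the annulus $\Gamma_H\backslash\tS$, with an odd number of essential components. We call the lift of the middle one the {\it middle line}.

\begin{definition}
We denote by $\gamma_H=\gamma_{H^*}$ the geodesic of $\Sigma$ isotopic to the middle line, and by $U_H$ the closed side of $\gamma_H$ which contains the points of $H$ far from $\partial H$. We write $\gamma'_H$ and $U'_H$ for the state $\fs'$.
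\end{definition}

\begin{lemma}\label{L:equivariance}
One has $U_{gH}=gU_H$ for $g\in\Gamma$. For $g\in G$, the lines of the state $(ga,gb,t)$ are isotopic to the images under $g$ of the lines of $(a,b,t)$.
\end{lemma}

\begin{proof}
The first claim is clear. For the second, it suffices to check that the isotopy class of the middle line does not depend on the auxiliary metric. The family of maximal discs and their signs do not depend on it. Under a small change of the metric, the arrangement formed by their boundaries and $\partial B_H$ changes by an isotopy, except near points where at least three of these geodesics meet. At such a point all the discs have the same sign. So, in a small ball around it, one side of $\partial Z$ is convex, both before and after the change. There $\partial Z$ changes by an isotopy or by the appearance of a small trivial circle. Thus the class of the middle line is locally constant on Teichm\"uller space, which is connected.
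\end{proof}

\subsection{Stability of the lines}

A domain may be held by one state and not by an adjacent one. The next lemma says that the second state then holds something else which does the same job. Put $r=C_0+k_0+3=3C_0+5$.

\begin{lemma}\label{L:witness}
Let $\fs,\fs'$ be adjacent, let $\dist(H,J)>r$, and let $W$ be a domain held in $H$ by $\fs$. Then one of the following holds.
\begin{enumerate}[\rm(a)]
\item Some domain $V$ held in $J^*$ by $\fs'$ is not disjoint from $W$, and $D(W)\subset D(V)$.
\item There are an edge or domain $X$ held in $J^*$ by $\fs'$, and an edge $\beta$ of $b'$ which misses $B'_J$, such that $c(X)$ and $\beta$ cut $W$ and $d_W(c(X),\beta)>10$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma=(W,s)$ and $\bar\sigma$ be as in the definition, and let $(e;w_1,\ldots,w_m)$ be a route to $\sigma$ whose ball $Q$ is deep in $H$. Every nonempty ball contained in the $r$-neighborhood of $Q$ is deep in $J^*$.

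Since $K(\bar\sigma)$ meets $Q$, some edge of $b$ cutting $W$ has its position in $H$. By (D2) and (E3), $W$ is cut by an edge $\beta$ of $b'$ which misses $B'_J$. Its height is $d_W(a,b)-O(M)$, while $s\leq d_W(a,b)-2A$. So $\beta\in\sigma^+$, and $d_W(\alpha,\beta)>10$ for all $\alpha\in\sigma^-$.

If $m\leq k_0+2$, let $X$ be an edge of $a'$ obtained from $e$ by (D2). It is held in $J^*$ by $\fs'$, and $c(X)\in\sigma^-$, so (b) holds.

Otherwise, let $V$ be the domain of $w=w_{m-k_0}$. Transferring the beginning of the route, we get a route of length $m-k_0-2$ from $a'$ to $w$. Also $\beta\in w^+$. By Lemma~\ref{L:barrier}(1), $w$ is refined by gates $\tau=(V,s')$ and $\bar\tau=(V,s'+A)$ of $(a',b')$. There are $k_0$ barriers between $\bar\tau$ and $\bar\sigma$, so $\bar\tau$ is open at time $t'$ by Lemma~\ref{L:open}(2). The transferred route leads to $\tau$, and its ball at time $t'$ lies in the $r$-neighborhood of $Q$. So $V$ is held in $J^*$ by $\fs'$. As $\tau\prec\sigma$, the domains $V$ and $W$ are not disjoint. By (D3), either (a) holds or $c(V)$ cuts $W$. In the latter case $c(V)\notin\tau^+$, because $c(V)$ does not cut $V$. Hence $c(V)\in\sigma^-$, and (b) holds.
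\end{proof}

\begin{proposition}\label{P:stability}
If $\fs,\fs'$ are adjacent and $\dist(H,J)>r$, then $U_H\cap U'_J=\emptyset$.
\end{proposition}

\begin{proof}
Write $E^\pm$ for the sets defined by $(\fs,H)$, and $E'^{\pm}$ for those defined by $(\fs',J)$. By a disc of one of these sets we mean one of the maximal discs which form it.

{\it Step 1: No disc $D$ belongs to both $E^+$ and $E'^+$.} Otherwise, by Lemma~\ref{L:exclusion} and by symmetry, we may assume that the annulus $W$ along $\partial D$ is held in $H$ by $\fs$. Apply Lemma~\ref{L:witness} to $W$. In case (a), either $D(V)$ properly contains $D$, or $V=W$. So $D$ is either not maximal or negative for $(\fs',J)$. In case (b), $c(X)$ crosses $\partial D$, against Lemma~\ref{L:exclusion}.

{\it Step 2: The middle line can be moved off $E'^+$.} Let $Y=\Int B_H\setminus(E^+\cup E^-)$. This is a union of components of the complement of a family of geodesics of $\Sigma$. So if a path lies in $Y$, the geodesic homotopic to it with the same endpoints also lies in $Y$.

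Push the middle line of $(\fs,H)$ slightly into $Z$ along $\partial B_H$ and $\partial E^-$. We obtain a path $\lambda$ in $Y\cup\partial E^+$. It meets $E'^+$ in a compact set, because $\partial H$ and $J$ diverge. Modify $\lambda$ by a compactly supported homotopy in $\Sigma$, so that the new path still lies in $Y\cup\partial E^+$, is transverse to the boundaries of the discs of $E'^+$, and crosses them as few times as possible. Notice that $\lambda$ misses the interior of every signed disc of $(\fs,H)$. We claim that it misses every disc $D'$ of $E'^+$.

Suppose that $D'$ comes from an edge. By (E1), every point of $D'$ lies in a triangle of $a$ whose sides are held in $H^*$ by $\fs$. The unbounded path $\lambda$ misses these sides, so it misses the triangle.

Suppose that $D'=D(W)$, where $W$ is held in $J$ by $\fs'$. Apply Lemma~\ref{L:witness} with the two states exchanged. In case (a), $D'$ is contained in a maximal signed disc of $(\fs,H)$. By Step 1, either this disc is negative or its interior contains $D'$, so $\lambda$ misses $D'$. In case (b) we get $c(X)$ and $\beta$, both disjoint from $Y$, with $d_W(c(X),\beta)>10$. By Lemma~\ref{L:exclusion} and Step 1, the boundaries of the discs of $E^+$ do not cut $W$ and do not meet $c(W)$. Assume that $\lambda$ crosses $c(W)$. We find a subpath of $\lambda$ in $Y$, between two crossings with $c(W)$, which is homotopic into $c(W)$ relative to its endpoints.

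If $W$ is not an annulus, follow $\lambda$ from a crossing into $W$, until it meets $\partial W$ again. The interior of this subpath lies in $Y$, so it misses $c(X)$ and $\beta$. As $d_W(c(X),\beta)>10$, it cannot be essential in $W$, and it is the required subpath.

If $W$ is an annulus, lift $\lambda$ to the annular cover through a crossing. Follow the lift in each direction until it returns to the core or meets a lift of $\partial E^+$. If in one direction it first returns to the core, we are done. Otherwise, in each direction it either goes to infinity inside the preimage of $Y$, or it meets a lift of the boundary of a disc of $E^+$, which we then follow to infinity. Such a lift does not cross the core nor the lifts of $c(X)$, and it crosses each essential lift of $\beta$ at most once. We obtain a path across the annular cover which misses the lifts of $c(X)$, and which crosses each essential lift of $\beta$ at most twice. This contradicts $d_W(c(X),\beta)>10$.

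Now straighten the subpath that we have found. The resulting geodesic runs along $c(W)$ and lies in $Y$, and it crosses every other geodesic no more often than the subpath did. Pushing it slightly off $c(W)$ removes two crossings. This contradicts the choice of $\lambda$, and proves the claim.

{\it Step 3.} In the same way, the middle line of $(\fs',J)$ is homotopic to a path $\lambda'\subset B'_J\cup E'^+$ which misses $E^+$. A common point of $\lambda$ and $\lambda'$ would lie in $B_H\cap B'_J$. This set is empty by (E1) and (E3), since $r>3C_0$. So the geodesics $\gamma_H$ and $\gamma'_J$ do not cross. Looking at their ends in the circle at infinity of $\HH$, we conclude that $U_H\cap U'_J=\emptyset$.
\end{proof}

\subsection{The lines respect the timetable}

Fix a state. We say that $H$ is {\it wrong} for a domain $W$ if $\gamma_H$ cuts $W$ and $d_W(\gamma_H,z_W)>\kappa$.

\begin{proposition}\label{P:wrong}
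There is a constant $r_1$ such that, if $H_1$ and $H_2$ are wrong for the same domain, then $\dist(\partial H_1,\partial H_2)\leq r_1$.
\end{proposition}

\begin{proof}
Let $H$ be wrong for $W$. In this proof, ``held'' means held in $H$ or in $H^*$. The line $\gamma_H$ misses all signed discs. So $W$ is not contained in a signed disc, and in particular it is not held.

{\it Claim 1: If $X$ is held, $c(X)$ does not cut $W$.} Otherwise $d_W(\gamma_H,c(X))\leq1$. If $X$ is an edge, then $s_W<2A$, since otherwise $W$ would be held. So $z_W$ and $\pi_W(\gamma_H)$ are both within $3A$ of $\pi_W(a)$, and $H$ is not wrong. If $X$ is a domain, apply Lemma~\ref{L:order}(1), with $y=h^W_{a,b}(\partial X)$. If $s_W\geq y+2A$, the gates on $X$ precede $(W,s_W-A)$, and $W$ would be held. On the other hand, every gate $(W,s)$ with $s\leq y-A$ precedes an open gate on $X$, so it is open. Hence $|s_W-y|\leq 2A+1$, and again $H$ is not wrong.

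By (D1) and (D3), no held edge cuts $W$, and every held domain is disjoint from $W$. In the interior (or along the core) of $W$, $\partial Z$ coincides with $\partial B_H$. So $\partial B_H$ cuts $W$.

{\it Claim 2: $d_W(\gamma_H,b)=O(M)$.} In the cover of $\Sigma$ corresponding to $W$, take a lift $\alpha$ of $\partial B_H$ which crosses the core. Follow it in each direction until it meets a lifted signed disc, if this ever happens, and then continue inside that disc to a puncture. The resulting path $\nu$ defines the same vertex of $\cC(W)$ as $\alpha$ if $W$ is not an annulus. If $W$ is an annulus, the corresponding ends of $\alpha$ and $\nu$ are cut off by the same lifted curve, which misses the core, so their relative twisting is at most $2$. The part of $\nu$ outside the discs lies in the preimage of $\partial Z$. After pushing it to one side, $\nu$ crosses that preimage at most once. So $d_W(\gamma_H,\partial B_H)$ is universally bounded, and (P1) gives the claim.

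As $H$ is wrong, it follows that $W$ has gates and that its last gate $\tau$ is not open. Among the gates $\sigma\prec\tau$ which are not open, choose one for which the maximal length of a route is smallest. (Notice that $\tau\prec\tau$.) This choice does not depend on $H$.

{\it Claim 3: For every route $(e;w_1,\ldots,w_m)$ to $\sigma$, the ball with center $x_a(e)$ and radius $t-m+2$ comes within $C_1$ of $\partial H$. So does $K(\sigma)$.} If $m\leq1$, this holds because $e$ cuts $W$ and is therefore not held. If $m\geq2$, refine $w_{m-1}$ by gates $\upsilon=(V,s)$ and $\bar\upsilon=(V,s+A)$. Since $\bar\upsilon\prec w_m\prec\sigma$, the choice of $\sigma$ implies that $\bar\upsilon$ is open. Our ball is the ball of a route to $\upsilon$, so it is nonempty. It is deep neither in $H$ nor in $H^*$, because $V$ is not disjoint from $W$ and hence is not held. Finally, $K(\sigma)\supset K(\tau)$, and $K(\tau)$ comes within $C_0$ of $\partial H$ by (D2) and (E3), as $\partial B_H$ cuts $W$.

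Now let $H_1,H_2$ be wrong for $W$, with $\dist(\partial H_1,\partial H_2)>r_1$. Let $y$ be the midpoint of the common perpendicular of the two lines. If $r_1$ is large, every segment joining their $C_1$-neighborhoods passes within distance $1$ of $y$. So $K(\sigma)$ contains a point $y'$ with $\dist(y,y')\leq1$. Since triangles in $\HH$ are thin, Claim 3 gives
$$
\dist(x_a(e),y')\leq (t-m+2)-(r_1/2-C_1)+5\leq t-m
$$
for every route to $\sigma$. Hence $\sigma$ is open, a contradiction.
\end{proof}

\section{From lines to braids}\label{S:rounding}

We now look for a braid whose edges are placed as the lines $\gamma_H$ prescribe, and whose projections are the $z_W$. For a given state, and for $y\in\HH$ and $R\geq0$, define
$$
\Omega(y,R)=\tS\setminus\bigcup_{\dist(y,H)>R}U_H.
$$
This is the set of points which, according to the lines, are located near $y$. It is open, because the lines form a locally finite family, and $g\Omega(y,R)=\Omega(gy,R)$ for $g\in\Gamma$. Each $U_H$ is connected and unbounded, with geodesic boundary. So $\Omega(y,R)$ contains every compact region whose boundary it contains, and if it contains a path between punctures, it contains the corresponding geodesic. The bounds in the following lemma do not depend on the state.

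\begin{lemma}\label{L:Omega}
Fix a point $y_0\in\HH$ which is not a puncture.
\begin{enumerate}[\rm(1)]
\item One has $\Omega(y,R)\subset\Omega(y',R+\dist(y,y'))$. If $\Omega(y,R)$ meets $\Omega(y',R)$, then $\dist(y,y')$ is bounded in terms of $R$.
\item There is a constant $R_0$ such that $\Omega(y_0,R_0)\neq\emptyset$.
\item For each $R$ there is $R'$ such that $\Omega(y_0,R)$ lies in a single component of $\Omega(y_0,R')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The inclusion is clear. The second claim follows from Lemma~\ref{L:separation}, since $U_H\cup U_{H^*}=\tS$.

(2) Take $q\in\tS=\HH$, and consider the half-planes $H$ with $q\in U_H$. By Proposition~\ref{P:stability}, any two of them are within distance $r$. Let $H_0$ be one which is farthest from $q$, and let $y$ be the point of $\overline{H}_0$ closest to $q$. Let $H$ be any other, let $p$ be the point of $\overline H$ closest to $q$, and let $p'\in H$ be within $r+1$ of $H_0$. The segment $[q,p']$ passes at bounded distance from $y$. So $y$ is at bounded distance from $[p,p']\subset\overline H$ or from $[q,p]$. In the second case it is at bounded distance from $p$, as $\dist(q,p)\leq\dist(q,y)$. Thus $q\in\Omega(y,R)$ for some constant $R$. Translate $y$ near $y_0$ by an element of $\Gamma$.

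(3) By Lemma~\ref{L:separation}, we can divide the circle at infinity into closed intervals $I_1,\ldots,I_k$, cyclically ordered and with $k\geq4$, so that each $I_i\cup I_{i+1}$ lies in the open interval at infinity of some $H_i\in\cH$ with $\dist(y_0,H_i)>R$. Assign each $H$ with $\dist(y_0,H)>R'$ to an interval that its closure meets. Let $O_i$ be the union of the sets $U_H$ assigned to $I_i$, together with the point $\infty$ of the sphere $\tS\cup\{\infty\}$. It is closed and connected. If $R'$ is large, Proposition~\ref{P:stability} gives $O_i\cap O_j=\{\infty\}$ for distinct non-consecutive indices, and $O_i\cup O_{i+1}\subset U_{H_i}\cup\{\infty\}$.

Take two points of $\Omega(y_0,R)$. They are not separated by $O_i\cup O_{i+1}$, because the complement of $U_{H_i}$ is connected. Janiszewski's theorem states that if two closed subsets of the sphere have connected intersection, and neither separates two given points, then their union does not separate them. By induction, our points are not separated by any union of at most $k-1$ consecutive sets $O_i$. A last application, to $O_1\cup\cdots\cup O_{k-1}$ and $O_{k-1}\cup O_k\cup O_1$, shows that they are not separated by the union of all of them.
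\end{proof}

It is easier to construct first a braid on a finite cover of $S$. Fix generators $g_i$ of $\Gamma$. By Lemma~\ref{L:Omega}, there is a constant $R_1$ such that every state admits a point $q$ and embedded paths $\alpha_i$ from $q$ to $g_iq$, all lying in $\Omega(y_0,R_1)$ and missing the punctures. By Lemma~\ref{L:Omega}(1) and residual finiteness, there is an orientation preserving normal subgroup $\Gamma_0$ of finite index in $\Gamma$, independent of the state, such that $\Omega(y_0,R_1)$ embeds in $S_0=\Gamma_0\backslash\HH$.

Let $G_0\supset G$ be the braid group of $S_0$ based at the preimage of $\cP$. Its elements commute with $\Gamma_0$, and they have edges, positions and projections, defined as before. We say that $f\in G_0$ is {\it $R$-adapted} to a state if every edge $e$ of $f$ lies in $\Omega(x_f(e),R)$.

\begin{proposition}\label{P:adapted}
There is a constant $R_2$ such that every state has an $R_2$-adapted braid $f\in G_0$.
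\end{proposition}

\begin{proof}
The $\Gamma$-translates of the $\alpha_i$ project to a fixed number $N$ of embedded paths in $S_0$, which we may assume to be in general position. Their union is a connected graph which carries $\pi_1(S_0)$, so its complementary regions are discs. Order the paths so that the first one contains the image of $q$, and each of the others meets a previous one. Build a spanning tree by extending it along one path at a time. Then every vertex is joined to the image of $q$, inside the tree, by at most $N$ subpaths of the given paths.

Delete edges outside the tree until the complement of the graph is a single disc. The remaining edges outside the tree define loops, each formed by at most $2N+1$ subpaths. After a small perturbation, these loops are simple, meet only at the base point, and cut $S_0$ into a disc. By Lemma~\ref{L:Omega}(1), their lifts starting at $q$ lie in $\Omega(y_0,R)$ for a constant $R$, and they end at points $gq$ with $g$ in a fixed finite subset of $\Gamma_0$. Moreover, after enlarging $R$, every closed face of the lifted system having $gq$ as a vertex lies in $\Omega(gy_0,R)$.

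So only finitely many lists of elements of $\Gamma_0$ can occur. For each of them, fix a model system of loops based at the image of $y_0$ and missing the punctures. Homotopic systems of simple loops are isotopic~\cite{Epstein}. Hence some homeomorphism $f$ of $\tS$, commuting with $\Gamma_0$, sends $y_0$ to $q$ and the lifted model to our lifted system. Modifying $f$ inside the faces, we may assume that it preserves $\widetilde\cP$. Each edge $e$ of the fixed triangulation only meets model faces at bounded distance from $x(e)$. Therefore $f(e)\subset\Omega(x(e),R_2)$ for a constant $R_2$.
\end{proof}

\begin{definition}
A braid $f\in G_0$ is an {\bf $R$-realization} of a state if it is $R$-adapted and $d_W(f,z_W)\leq R$ for every domain $W$.
\end{definition}

\begin{proposition}\label{P:realization}
There is a constant $R$ such that every state has an $R$-realization.
\end{proposition}

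\begin{proof}
Let $f$ be given by Proposition~\ref{P:adapted}. Let $\mathcal E(W)$ be the nonempty finite set of edges of $f$ which cross $c(W)$, and call its cardinality the {\it size} of $W$.

First, there is a constant $N_0$ such that $d_W(f,z_W)\leq\kappa+2$ whenever the size of $W$ exceeds $N_0$. Indeed, if the size is large, $\mathcal E(W)$ contains edges $e_1,e_2$ with distant positions. Apply Lemma~\ref{L:separation} to these positions, with $\rho=R_2+r_1$. Both $\gamma_{H_1}$ and $\gamma_{H_2}$ separate $e_1$ from $e_2$, so they cut $W$ and do not cross $e_1$. By Proposition~\ref{P:wrong}, one of $H_1,H_2$ is not wrong for $W$, which gives the bound.

We correct the remaining domains by induction on their size. For $j=0,\ldots,N_0$ we construct a constant $\mu_j$ and a $\mu_j$-adapted braid $f_j\in G_0$ such that every domain $W$ satisfies
\begin{equation}\label{E:induction}
d_W(f_j,z_W)\leq \mu_j,\qquad\mbox{or}\qquad W \mbox{ has size greater than $j$ and }\ d_W(f_j,f)\leq \mu_j.
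\end{equation}
We start with $f_0=f$, and $f_{N_0}$ will be the required braid. Given $f_j$, take a constant $L$ much larger than $\mu_j+\kappa$. Let $\cW$ be the set of domains of size $j+1$ with $d_W(f_j,z_W)>L$. They satisfy $d_W(f,z_W)>L-\mu_j$. So $d_W(f,a)$ or $d_W(f,b)$ is large, and $\cW$ consists of finitely many $\Gamma_0$-orbits by Lemma~\ref{L:finite}.

{\it The discs.} Suppose that $V,W\in\cW$ and that $c(V)$ crosses $c(W)$. By consistency we may assume that $d_V(z_V,\partial W)\leq\kappa$. Then $d_V(f,c(W))$ is large, so every edge of $f$ which cuts $V$ crosses $c(W)$. Hence $\mathcal E(V)\subset\mathcal E(W)$, and these sets are equal because they have the same cardinality.

So all the curves in a connected component of $\bigcup_{W\in\cW}c(W)$ are crossed by the same $j+1$ edges of $f$, and the component is compact. The curve isotopic to its outer boundary bounds a disc containing the component, and it is crossed by no other edge of $f$. Two such discs are nested or disjoint. The maximal ones form a $\Gamma_0$-invariant family $\mathcal D$ of disjoint discs, which embed in $S_0$ and contain all the domains of $\cW$. The boundary of each $\Delta\in\mathcal D$ lies in a connected union of boundedly many triangles of $f$. Hence $\Delta\subset\Omega(y,R')$ for some $y$ and a constant $R'$.

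{\it The correction.} Each $\Delta\in\mathcal D$ has boundedly many punctures. By (P5), the family $(z_W)$ and the projections of $f_j$ determine two markings of $\Delta$. The mapping class group of $\Delta$ acts coboundedly on markings, so it can move the second marking near the first. A power of the boundary twist then adjusts the annulus along $\partial\Delta$. (If $\Delta$ has two punctures, only this last step is needed.) We obtain $\varphi\in G_0$, supported in the discs of $\mathcal D$, such that $f_{j+1}=\varphi f_j$ has $d_W(f_{j+1},z_W)$ bounded for all domains contained in these discs. The image under $\varphi$ of an edge lies in the union of the edge and the discs that it meets. So $f_{j+1}$ is adapted, with a larger constant, by Lemma~\ref{L:Omega}(1).

{\it The other domains.} To obtain \eqref{E:induction} for $j+1$, it remains to bound $d_V(f_j,f_{j+1})$ when $V$ is not contained in a disc of $\mathcal D$. This is clear if $V$ is not cut by the family $\partial\mathcal D$ of boundary curves. The set of domains cut by $\partial\mathcal D$ is invariant under $\varphi$, and $\varphi$ fixes $\partial\mathcal D$. So it is enough to bound $d_V(f_j,\partial\mathcal D)$ uniformly over this set.

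Let $V$ be cut by $\partial\mathcal D$. Then it is cut by $c(W)$ for some $W\in\cW$, and $d_V(c(W),\partial\mathcal D)\leq1$. A geodesic from $\pi_V(f_j)$ to $z_V$ must pass within $\kappa$ of $\pi_V(\partial W)$. Otherwise (P2) or (P3), together with consistency, would give $d_W(f_j,z_W)\leq\kappa+O(M)$. Suppose now that $d_V(f_j,c(W))>2L$. It follows that $d_V(f_j,z_V)>L$. By \eqref{E:induction}, $V$ has size greater than $j$, and $d_V(f,c(W))$ is large. As above, this gives $\mathcal E(V)\subset\mathcal E(W)$. So $V$ has size $j+1$ and belongs to $\cW$. This is impossible, since $V$ is cut by $\partial\mathcal D$. Hence $d_V(f_j,\partial\mathcal D)\leq 2L+1$.
\end{proof}

\begin{proposition}\label{P:unique}
For each $R$ there is a finite subset of $G_0$ which contains $f^{-1}f'$ whenever $f$ and $f'$ are $R$-realizations of adjacent states.
\end{proposition}

\begin{proof}
Let $e$ be an edge of $f$ and $e'$ an edge of $f'$. If their positions are far apart, Lemma~\ref{L:separation} with $\rho=R+r$ gives $e\subset U_{H_1}$ and $e'\subset U'_{H_2^*}$. These sets are disjoint by Proposition~\ref{P:stability}. So edges which meet have positions at bounded distance. Also, $d_W(f,f')$ is bounded for all $W$, by Proposition~\ref{P:timetable}(1).

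Both properties pass to the pair $(1,h)$, where $h=f^{-1}f'$. Fix an edge $e$ of the fixed triangulation. By the first property, the edge $h(e)$ lies in a fixed compact set, hence in a fixed domain. By the second property and (P6), applied to $c(h(e))$, there are finitely many possibilities for $h(e)$. There are finitely many $\Gamma_0$-orbits of edges, and $h$ is determined by the images of the edges.
\end{proof}

\section{Combing on a closed surface}\label{S:closed}

We first check that the construction starts and ends at the right places.

\begin{lemma}\label{L:ends}
There is a constant $R$ such that $a$ is an $R$-realization of $(a,b,0)$, and $b$ is an $R$-realization of $(a,b,t)$ for every $t\geq T(a,b)$.
\end{lemma}

\begin{proof}
The conditions on projections are given by Proposition~\ref{P:timetable}. Let $e$ be an edge of a braid, with position at distance greater than $R$ from $H$. If $R$ is large, $e$ starts an infinite chain of edges of that braid, consecutive ones sharing an endpoint, whose positions stay at distance greater than $C_1$ from $H$ and move arbitrarily far from $H$. For the trivial braid one follows a ray going away from $H$, and the statement is invariant under $G$. It suffices to show that this chain misses $\partial Z$, for then $e$ misses $U_H$.

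If $t=0$, the edges of such a chain of $a$ are held in $H^*$. So they lie in the interiors of signed discs, and they miss $\partial Z$.

If $t\geq T(a,b)$, such a chain of $b$ misses $B_H$ by (E3). Suppose that one of its edges crosses $c(X)$, where $X$ is held in $H$. By (E2) or by Proposition~\ref{P:timetable}(4), the position of this edge lies in a ball which is deep in $H$. This is impossible. As the chain is unbounded, it misses $E^+$, and therefore it misses $Z$.
\end{proof}

\begin{theorem}\label{T:closed}
Let $S$ be a closed connected surface with $\chi(S)<0$, and let $n\geq1$. Then $B_n(S)$ has a bicombing of linear length.
\end{theorem}

\begin{proof}
Fix a word metric on $G_0$, and a constant $R$ as in Proposition~\ref{P:realization} and Lemma~\ref{L:ends}. We first show that every $R$-realization $f$ is at bounded distance from $G$.

The finite group $\Gamma/\Gamma_0$ acts on $G_0$ by $f\mapsto f^g=gfg^{-1}$. Its fixed subgroup is $G$. Indeed, a fixed element induces a $\Gamma$-equivariant isomorphism between two $\Gamma$-invariant triangulations, so it is represented by a homeomorphism commuting with $\Gamma$. The edges of $f^g$ and their positions are the $g$-translates of those of $f$. Hence $f^g$ is an $R$-realization of the same state as $f$. By Proposition~\ref{P:unique}, only finitely many functions $g\mapsto f^{-1}f^g$ can occur. For each of them, fix $h\in G_0$ which gives that function. Then $fh^{-1}$ is fixed, so $f$ lies in one of finitely many cosets $Gh$.

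For $b\in G$ and $t\in\mathbb N$, choose $p_{1,b}(t)\in G$ at bounded distance from an $R$-realization of $(1,b,t)$. By Lemma~\ref{L:ends}, we can take $p_{1,b}(0)=1$, and $p_{1,b}(t)=b$ for $t\geq T(1,b)$. Define $p_{a,b}(t)=a\,p_{1,a^{-1}b}(t)$. Conditions (1) and (2) of Definition~\ref{D:bicombing} hold.

Barriers, gates and routes are equivariant under $G$, and so are the lines by Lemma~\ref{L:equivariance}. So $p_{a,b}(t)$ is at bounded distance from an $(R+O(M))$-realization of $(a,b,t)$. By Proposition~\ref{P:unique}, for adjacent states the element $p_{a,b}(t)^{-1}p_{a',b'}(t')$ lies in a fixed finite subset of $G_0$. It belongs to $G$, so its length in $G$ is bounded. Condition (3) follows by joining two arbitrary states by a sequence of adjacent ones.
\end{proof}

\section{Combing on a surface with boundary}\label{S:boundary}

We will obtain the braid groups of surfaces with boundary as centralizers. The following argument goes back to Gersten and Short~\cite{GerstenShort}; see also~\cite{AB}.

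\begin{lemma}\label{L:centralizer}
Let $G$ be a group with a bicombing of linear length. The centralizer $Z$ of a finite set $F\subset G$ is finitely generated and undistorted, and it has a bicombing of linear length.
\end{lemma}

\begin{proof}
Let $b\in Z$, $u\in F$ and $p=p_{1,b}(t)$. Then $up=p_{u,bu}(t)$, so $p^{-1}up$ has length at most $2C|u|$. Hence the tuple $(p^{-1}up)_{u\in F}$ takes finitely many values, and $p$ lies in one of finitely many cosets $Zh$. Replace each $p_{1,b}(t)$ by a closest element of $Z$. The new paths have bounded steps and linear length, so $Z$ is finitely generated and undistorted. Their $Z$-translates form the required bicombing.
\end{proof}

\begin{theorem}\label{T:boundary}
Let $S$ be a compact connected surface with nonempty boundary, and let $n\geq1$. Then $B_n(S)$ has a bicombing of linear length.
\end{theorem}

\begin{proof}
For $n=1$ the group is free, so assume $n\geq 2$. Glue an orientable surface $Y_i$ of genus $2$, with connected boundary, to each of the $k$ boundary components of $S$. We obtain a closed surface $S'$ with $\chi(S')<0$. Add a base point $q_i$ in each $Y_i$. Let $F\subset B_{n+k}(S')$ be a finite set of braids which push each $q_i$ along generators of $\pi_1(Y_i,q_i)$. The group $B_n(S)$ embeds in $B_{n+k}(S')$~\cite{PR1} and commutes with $F$. By Theorem~\ref{T:closed} and Lemma~\ref{L:centralizer}, it suffices to show that it is the whole centralizer of $F$.

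Let $g$ commute with $F$, and regard it as a mapping class. The push along a nonseparating simple loop of $Y_i$ is a product of twists along two disjoint curves, so $g$ preserves this pair of curves. Such curves fill $Y_i\setminus\{q_i\}$. So we may assume that $g$ preserves each $Y_i$ and fixes $q_i$. Conjugation by $g$ sends the push along a loop to the push along its image. Hence $g$ acts trivially on $\pi_1(Y_i,q_i)$, and it has a representative supported in $S$. This representative is trivial in $\Mod(S')$. The map $\Mod(S)\to\Mod(S')$ is injective, as every complementary component has genus $2$ (see~\cite{PR2}, and~\cite{Stukow} in the non-orientable case). So $g$ comes from the kernel of $\Mod(S,\cP)\to\Mod(S)$, which is $B_n(S)$.
\end{proof}

\begin{corollary}\label{C:consequences}
Let $S$ be a compact connected surface with $\partial S\neq\emptyset$ or $\chi(S)<0$, and let $G$ be $B_n(S)$ or $P_n(S)$.
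\begin{enumerate}[\rm(1)]
\item The centralizer of every finite subset of $G$ is undistorted and finitely presented, with at most quadratic Dehn function. In particular, this holds for $G$.
\item The simultaneous conjugacy problem in $G$ is solvable.
\item Every asymptotic cone of $G$ is contractible.
\end{enumerate}
\end{corollary}

\begin{proof}
A bicombing passes to finite index subgroups by taking closest points, so $G$ has a bicombing of linear length in both cases.

(1) In any group with such a bicombing, let $b_0,\ldots,b_m$ be the prefixes of a word representing $1$. The grid of points $p_{1,b_i}(t)$ divides the corresponding loop into $O(m^2)$ loops of bounded length. Now apply Lemma~\ref{L:centralizer}.

(2) Suppose that $b^{-1}u_ib=v_i$ for all $i$. As in Lemma~\ref{L:centralizer}, the conjugate of $u_i$ by $p_{1,b}(t)$ has length at most $C(|u_i|+|v_i|)$. If the same tuple of conjugates occurs at two different times, we can delete the steps between them. This gives a computable bound on the length of some conjugator, and the word problem is solvable by (1).

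(3) By condition (3) of Definition~\ref{D:bicombing}, the rescaled paths converge to a Lipschitz map $(y,t)\mapsto p_{o,y}(t)$ on the cone with base point $o$. The map $(y,s)\mapsto p_{o,y}\big(sC\,d(o,y)\big)$, for $s\in[0,1]$, is a homotopy from a constant map to the identity.
\end{proof}

\begin{remark}
The pure braid group of the torus is the direct product of $\mathbb Z^2$ and the pure braid group on $n-1$ strands of a torus with one hole. For $n\geq 3$, that of the sphere is the direct product of $\mathbb Z/2\mathbb Z$ and the pure braid group on $n-3$ strands of a pair of pants (see~\cite{GJP}). So these groups also have bicombings of linear length, and they satisfy Corollary~\ref{C:consequences}.
\end{remark}

Our construction does not prevent a path from resting for a long time before it arrives, and the maximum over all routes is not given by a finite automaton in any evident way. Whether $B_n(S)$ has a bicombing by quasi-geodesics, and whether it is automatic, are not settled here.

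\end{document}
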